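# Optimal Recovery of Coherence via Conditional Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a decohered superposition of up to $N$ photons can be restored by uncorrelated two-level atoms that cross the cavity once, on resonance. We find the exact tradeoff between error and success probability. Without feedback, order $N^2$ atoms are sufficient, and in the worst case necessary, for exact recovery at a fixed success probability. Feedback lowers this number to $N$, up to logarithms. Finally, polynomially many arbitrarily short interactions realize any recovery channel, with no measurement at all.

## I. INTRODUCTION

Photon loss turns a superposition of Fock states into a mixture, and so limits every use of a cavity as a quantum memory. Two general means of rebuilding the field are known.

One relies on an ancilla that stays coupled to the cavity and is driven between interactions. Law and Eberly prepared arbitrary states in this way [1]. Their method has grown into universal control [2], recently demonstrated with the Jaynes-Cummings (JC) coupling [3]. Universal control combined with measurement and feedback yields arbitrary channels [4]. A micromaser version has also been proposed, using an external drive and detuned and three-level atoms [5]. The other means is a stream of resonant atoms prepared in a generally entangled state, which can steer any field toward any target [6].

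Conditional measurements (CMs) need neither resource. Each atom is prepared separately, crosses the undriven cavity once, and is then post-selected. Vogel, Akulin and Schleich showed that $N$ such atoms build any superposition of up to $N$ photons from the vacuum [7], but the success probability can be exponentially small. Fortunato, Harel and Kurizki [8] applied optimized CMs [9] to a decohered field. For superpositions of $|0\rangle$ and $|1\rangle$, they found numerically that a few probable CMs remove most of the error. They also set the goal of finding the optimal tradeoff between error and probability. Later work with resonant ancillas has stabilized Fock states by feedback [10] and filtered special states out of a coherent field [11]. To our knowledge, neither the optimal tradeoff nor the number of atoms needed for a general state has been determined.

Here we treat both questions, for every $N$, with the apparatus of Ref. [8]. We obtain the tradeoff curve in closed form, and atom counts that are optimal in their dependence on $N$ (up to logarithms when feedback is allowed). We also remove the requirement that the stored state be known.

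Our constructions use several earlier ideas: backward recursion from the target [1,7], trapping states [12], Zeno dragging [13], incommensurate Rabi frequencies [14], commutator synthesis [15], and a blockade Hamiltonian obtained from a large displacement [16]. The lower bound rests on a conservation law, in the spirit of the theory of asymmetry [17].

## II. OPTIMAL RECOVERY BY CONDITIONAL MEASUREMENTS

Let $\mathcal H_N$ be the span of $|0\rangle,\dots,|N\rangle$, with $N\ge1$, and let $|\psi\rangle\in\mathcal H_N$ be the stored state. Leakage obeys

$$\dot\rho=\gamma(2a\rho a^\dagger-\hat n\rho-\rho\hat n),\qquad \hat n=a^\dagger a, \tag{1}$$

and after a time $\bar t$ it leaves a mixture $\rho$ on $\mathcal H_N$. Unless stated otherwise, $\rho$ may be any density matrix on $\mathcal H_N$. Its eigenvalues are $p_1\ge\dots\ge p_{N+1}$, with eigenvectors $|v_j\rangle$.

An atom with coupling $\lambda$ and transit time $\tau$ acts by $U(\theta)=e^{-i\theta H}$, where $\theta=\lambda\tau$ and $H=a\sigma_++a^\dagger\sigma_-$. In terms of the Rabi angles $\vartheta_n=\theta\sqrt n$,

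$$\begin{aligned}U|n-1,e\rangle&=\cos\vartheta_n|n-1,e\rangle-i\sin\vartheta_n|n,g\rangle,\\ U|n,g\rangle&=\cos\vartheta_n|n,g\rangle-i\sin\vartheta_n|n-1,e\rangle.\end{aligned}\tag{2}$$

As in Ref. [8], we neglect leakage during the recovery. An atom prepared in $|i\rangle$ and detected in $|f\rangle$ applies the operator $\langle f|U(\theta)|i\rangle$ to the field. We distinguish three kinds of protocol.

- In a *CM sequence*, every atom is post-selected. If $M$ is the product of the atoms' operators, the success probability is $P=\mathrm{Tr}\,M\rho M^\dagger$ and the output is $\rho'=M\rho M^\dagger/P$.
- In an *open-loop protocol*, each atom is either post-selected or left unread, with all settings fixed beforehand.
- In a *feedback protocol*, the settings may depend on earlier outcomes, and no run is discarded.

We measure quality by the fidelity $F=\langle\psi|\rho'|\psi\rangle$ and by the Hilbert-Schmidt distance $d$ between $\rho'$ and $|\psi\rangle\langle\psi|$, which is the error measure of Ref. [8].

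Two symmetries will be useful. Since $U(-\theta)=\sigma_zU(\theta)\sigma_z$, negative $\theta$ can be simulated, and the adjoint of a CM sequence is again a CM sequence. Since $U$ commutes with $\hat n+\hat e$, where $\hat e=|e\rangle\langle e|$, conjugating a sequence by $e^{i\varphi\hat n}$ only changes the atomic phases.

**Theorem 1 (optimal tradeoff).** *Let $0<P<1$. The infimum of $d$ over all CM sequences with success probability at least $P$ is given by*

$$d_{\min}^2=(1-\mu_1)^2+\sum_{j\ge2}\mu_j^2,\tag{3}$$

*where $\mu_1=\min(1,p_1/P)$ and $\mu_j=\min(\nu,p_j/P)$ for $j\geq2$, with $\nu\ge0$ chosen so that $\sum_j\mu_j=1$. The supremum of $F$ is $\mu_1$.*

*Proof.* Let $\mu'_1\ge\mu'_2\ge\dots$ be the eigenvalues of $\rho'$. Because $\|M\|\le1$, each singular value of $M\sqrt\rho$ is at most the corresponding one of $\sqrt\rho$. Hence $\mu_j'\le p_j/P$. Moreover $F\le\mu_1'$, so

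$$d^2=1-2F+\mathrm{Tr}\,\rho'^2\ge(1-\mu_1')^2+\sum_{j\ge2}\mu_j'^2 .$$

Subject to these caps and to $\sum_j\mu'_j=1$, the right side is least when $\mu_1'$ is as large as allowed and the remainder is spread as evenly as allowed. This gives Eq. (3).

Conversely, complete $\psi_1=\psi$ to an orthonormal basis $\{\psi_j\}$ of $\mathcal H_N$. The contraction $T=\sum_{p_j>0}\sqrt{P\mu_j/p_j}\,|\psi_j\rangle\langle v_j|$ attains both bounds with probability $P$. Theorem 4(a) below approximates $T$ arbitrarily well. The bounds are continuous in $P$, so we may start from a slightly larger $P$ to absorb the approximation error. ∎

A CM sequence can therefore recover $\psi$ exactly only if $P\le p_1$. The next theorem shows how many atoms are needed to approach this ceiling, and that unread atoms raise it to 1.

**Theorem 2 (number of atoms).**

*(a) For $K\ge7N$, a CM sequence of at most $K$ atoms restores $\psi$ exactly, with*

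$$P\ge p_1\,e^{-28N^2/K}.\tag{4}$$

*(b) For $K\ge3N$, a single open-loop protocol of at most $K$ atoms restores $\psi$ exactly from every $\rho$, with*

$$P\ge e^{-6N^2/K}.\tag{5}$$

*(c) If $|\psi\rangle=(|0\rangle+|N\rangle)/\sqrt2$ has been damped for a time $\bar t$, every open-loop protocol with $K$ atoms obeys*

$$P\,(F-\tfrac12)\le e^{-N^2/4K}+e^{-N\gamma\bar t}.\tag{6}$$

Parts (a) and (b) are proved in the Appendix.

*Proof of (c).* One atom acts on field operators by

$$\Phi_k(Y)=\mathrm{Tr}_A\big[U(Y\otimes|i\rangle\langle i|)U^\dagger\,\Pi\big],$$

where $\Pi=|f\rangle\langle f|$ or $\Pi=1$. For real $s$ put $Y_s=e^{s\hat n}Ye^{-s\hat n}$. Conservation of $\hat n+\hat e$ gives

$$\Phi_k(Y)_s=\mathrm{Tr}_A\big[U\big(Y_s\otimes e^{s\hat e}|i\rangle\langle i|e^{-s\hat e}\big)U^\dagger\;e^{s\hat e}\Pi e^{-s\hat e}\big].$$

An atomic state $\phi$ with excitation probability $u$ satisfies

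$$\|e^{s\hat e}\phi\|^2\,\|e^{-s\hat e}\phi\|^2=1+2u(1-u)(\cosh2s-1)\le\cosh^2s .$$

Each atom therefore multiplies the trace norm of $Y_s$ by at most $\cosh^2s\le e^{s^2}$.

By Eq. (1), $\rho=\rho_d+\frac12e^{-N\gamma\bar t}(|0\rangle\langle N|+|N\rangle\langle0|)$, where $\rho_d$ is a diagonal state. Let $\Phi$ be the map of the whole protocol. Since $(\rho_d)_s=\rho_d$,

$$|\langle N|\Phi(\rho_d)|0\rangle|\le e^{Ks^2-sN},$$

and the right side equals $e^{-N^2/4K}$ at $s=N/2K$. The off-diagonal part of $\rho$ contributes at most its trace norm, $e^{-N\gamma\bar t}$. Finally, $\Phi(\rho)=P\rho'$ and $F\le\frac12+|\langle N|\rho'|0\rangle|$. ∎

Feedback removes the quadratic cost.

**Theorem 3 (feedback).** *For every $\psi\in\mathcal H_N$ and $0<\epsilon<1$, a feedback protocol reaches $F\ge1-\epsilon$ from every $\rho$ with*

$$K\le C\,N\ln^4(N+2)\,\ln(2/\epsilon)\tag{7}$$

*atoms, where $C$ is an absolute constant.*

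Theorems 2 and 3 count atoms and leave the transit times unrestricted. The last theorem restricts both.

**Theorem 4 (short interactions).** *There is an absolute constant $c$ such that, for $0<\epsilon,\theta_0\le\frac12$, each of the following can be done with at most $[(N+1)/(\epsilon\theta_0)]^c$ atoms, all having $\theta\le\theta_0$.*

*(a) Any operator $T$ on $\mathcal H_N$ with $\|T\|\le1$ is realized by a CM sequence $M$, in the sense that $\|(M-T)\xi\|\le\epsilon$ for all unit $\xi\in\mathcal H_N$.*

*(b) Any channel on $\mathcal H_N$ is realized, to within $\epsilon$ in diamond norm, by a fixed sequence of unread atoms.*

Theorems 3 and 4 are proved in the Appendix.

## III. EXAMPLES

1) Take $|\psi\rangle=c_0|0\rangle+c_1|1\rangle$, the case studied in Ref. [8]. With $\eta=e^{-2\gamma\bar t}$ we have $\det\rho=\eta(1-\eta)|c_1|^4$, so

$$p_1=\tfrac12\Big[1+\sqrt{1-4\eta(1-\eta)|c_1|^4}\Big].\tag{8}$$

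Here two familiar atom-field swaps [18], each with $\theta=\pi/2$, reach the ceiling. The first atom enters in $|g\rangle$, takes over the field state, and is detected in the image of $v_1$. The second enters in $c_0|g\rangle+ic_1|e\rangle$ and deposits $\psi$.

For $|c_1|^2=\frac12$ and $\gamma\bar t=0.3$, this gives zero error with $P=0.93$. Reference [8] reports a sixfold error reduction with $P=0.62$. Table I treats its other example.

TABLE I. Success probabilities for $|c_1|^2=0.99$. The last row is Eq. (8).

| $\gamma\bar t$ | 0.3 | 0.4 | 0.5 | 1.0 |
|---|---|---|---|---|
| Filtering [8] | 0.56 | 0.46 | 0.38 | 0.15 |
| Four CMs, $F\ge0.99$ [8] | 0.50 | 0.35 | 0.40 | 0.63 |
| Optimal CM sequence, $F=1$ | 0.59 | 0.59 | 0.65 | 0.87 |

2) Take $|\psi\rangle=(|0\rangle+|N\rangle)/\sqrt2$ with $N\gamma\bar t\ge3$. By Eqs. (5) and (6), the least number of atoms giving exact open-loop recovery with $P\ge\frac12$ lies between $N^2/7$ and $9N^2$. For a vacuum input and $K=N$, the setting of Ref. [7], Eq. (6) gives $P\le2e^{-N/4}$ for every choice of parameters.

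Even with feedback, fewer than $N$ atoms cannot raise the vacuum to $|N\rangle$. The vacuum carries at least half the weight of $\rho_d$, so such protocols have $F\le\frac34+e^{-N\gamma\bar t}$. Equation (7) is therefore optimal in $N$ up to logarithms.

3) Let an *unknown* qubit be stored in a code within $\mathcal H_N$, such as the binomial code spanned by $(|0\rangle+|4\rangle)/\sqrt2$ and $|2\rangle$ [19]. Its optimal recovery is a channel on $\mathcal H_N$. By Theorem 4(b), a fixed stream of unread atoms performs this recovery to any desired accuracy.

## IV. DISCUSSION

We have shown that uncorrelated, single-pass resonant atoms (a) attain the best tradeoff permitted to any single measurement operator, (b) restore any state exactly with a number of atoms of the optimal order $N^2$, (c) need only about $N$ atoms when feedback is allowed, and (d) implement any recovery channel at polynomial cost. By (c), feedback recovers the linear scaling of Ref. [1], up to logarithms, without a driven intracavity ancilla. By (d), the entanglement used in Ref. [6] is unnecessary once transit times can be chosen.

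These results concern the ideal model. The transit times in Theorems 2 and 3 come from simultaneous Diophantine approximation and may be extremely long. Theorem 4 avoids this. Since the field never holds more than $N+K$ photons, leakage over a total time $t$ changes the output of its channels by $O(\gamma t(N+K))$, so an inverse-polynomial $\gamma/\lambda$ suffices. Its exponent $c$ is large, however, and we have not optimized it.

Two questions remain open: whether the optimal atom counts can be reached with bounded transit times, and how fast $P$ can approach its ceiling when $K\gg N^2$.

## APPENDIX

### 1. Rabi angles and elementary rotations

Call the pair of levels $\{l-1,l\}$ *link* $l$. Every $l\ge1$ is uniquely $qk^2$ with $q$ squarefree. We write $l\sim n$ when $l$ and $n$ have the same $q$. Distinct members of a class differ by at least 3, so their links are disjoint.

Angles of the form $\vartheta_{qk^2}=k\phi_q$, with arbitrary real $\phi_q$, will be called *ideal*.

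**Lemma 1.** *On any finite set of links, ideal angles are approximated arbitrarily well, modulo $2\pi$, by $\theta\sqrt l$ for suitable $\theta$. For one chosen $q_0$ with $\phi_{q_0}=0$, we can also require $\theta\sqrt{q_0}\in2\pi\mathbb Z$ exactly.*

*Proof.* Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$ [20]. Kronecker's theorem [21] states that the integer multiples of $(\omega_1,\dots,\omega_r)$ are dense modulo 1 if $1,\omega_1,\dots,\omega_r$ are rationally independent. Apply it to the numbers $\sqrt{q/q_0}$ with $q\neq q_0$, and take $\theta\in2\pi\mathbb Z/\sqrt{q_0}$. If no $q_0$ is prescribed, use a large prime. ∎

An atom is *tuned to link $n$ with angle $\vartheta$* if $\vartheta_l=\vartheta\sqrt{l/n}$ for $l\sim n$ and $\vartheta_l=0$ otherwise. Prepare and detect such an atom in $(e^{i\varphi}|e\rangle+|g\rangle)/\sqrt2$. By Eq. (2), its operator $M_\varphi$ acts on each link $l\sim n$ as

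$$\cos(\vartheta_l/2)\,e^{-i\vartheta_lX_l^\varphi/2},\qquad X_l^\varphi=e^{i\varphi}|l\rangle\langle l-1|+\text{h.c.},\tag{A1}$$

and as the identity on all other levels.

For any vector $\chi$, there are $\Theta\in[0,\pi/2]$ and $\varphi$ such that

$$\langle n|e^{i\Theta X_n^\varphi}|\chi\rangle=\chi_n\cos\Theta+ie^{i\varphi}\chi_{n-1}\sin\Theta=0.\tag{A2}$$

Since $-u^{-2}\ln\cos u$ increases with $u$, we also have

$$\cos u\ge2^{-8u^2/\pi^2}\qquad(0\le u\le\pi/4).\tag{A3}$$

### 2. Proof of Theorem 2(a) and (b)

**Lemma 2.** *For every unit $\psi\in\mathcal H_N$, integer $m\ge2$ and $\delta>0$, some CM sequence $M_\psi$ of at most $mN$ atoms satisfies $M_\psi|0\rangle=b|\psi\rangle$ with $|b|^2\ge2^{-4N/m}-\delta$.*

*Proof.* Let $\chi\in\mathcal H_n$ with $\chi_n\ne0$. We find $m$ CMs that map some $\xi\in\mathcal H_{n-1}$ exactly onto $\chi$, with $\|\xi\|/\|\chi\|$ exceeding $2^{2/m}$ by an arbitrarily small amount at most. Iterating for $n=N,\dots,1$, and skipping any $n$ with $\chi_n=0$, then proves the lemma.

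Choose $\Theta>0$ and $\varphi$ by Eq. (A2), and tune to link $n$ with $\vartheta=2\Theta/m$. The vector $\xi=M_\varphi^{-m}\chi$ lies in $\mathcal H_{n-1}$. Lower links have smaller angles, so Eqs. (A1) and (A3) give $\|\xi\|\le2^{2/m}\|\chi\|$.

It remains to obtain exact equality with real transit times. By Lemma 1, take a sequence of values $\theta$ approaching these angles with $\theta\sqrt{n+1}\in2\pi\mathbb Z$. The corresponding operators $M^{(\theta)}$ preserve $\mathcal H_n$ and converge there to $M_\varphi$.

Change the initial state of the first atom to $(z|e\rangle+|g\rangle)/\sqrt2$, and call its operator $M^{(\theta)}(z)$. We need a zero of

$$h_\theta(z)=\langle n|M^{(\theta)}(z)^{-1}\,(M^{(\theta)})^{-(m-1)}|\chi\rangle .$$

Near $z_0=e^{i\varphi}$, these functions are analytic and converge uniformly to their ideal counterpart $h$, which vanishes at $z_0$.

Now $h(z)=0$ requires a fixed nonzero vector on link $n$ to be parallel to

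$$(1+ze^{-i\varphi}\cos\vartheta)|n-1\rangle-iz\sin\vartheta\,|n\rangle .$$

As $\sin\vartheta\ne0$, this direction determines $z$, so the zero is isolated. By Hurwitz's theorem, $h_\theta$ has zeros $z_\theta\to z_0$. The resulting preimages of $\chi$ tend to $\xi$, and normalizing the atomic state costs a factor tending to 1. ∎

*Part (a).* Apply $M_{v_1}^\dagger$ first. Each atom adds at most one photon, so the field then lies in $\mathcal H_{(m+1)N}$.

Next send atoms prepared and detected in $|g\rangle$, with $\theta=\pi/(2\sqrt l)$ for $l=1,\dots,(m+1)N$. The product of their operators $\cos(\theta\sqrt{\hat n})$ equals $|0\rangle\langle0|$ on this space.

Finally apply $M_\psi$. On $\mathcal H_N$ the total operator is a multiple of $|\psi\rangle\langle v_1|$. It uses at most $(3m+1)N$ atoms, and $P\ge p_1(2^{-4N/m}-\delta)^2$. The largest admissible $m$ satisfies $K<(3m+4)N\le5mN$. Since $40\ln2<28$, Eq. (4) follows for small $\delta$.

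*Part (b).* Send $N$ unread atoms in $|g\rangle$, with $\theta=\pi/(2\sqrt l)$ for $l=N,\dots,1$. Each empties level $l$ and raises no level, so any $\rho$ is *reset* to the vacuum. Then apply $M_\psi$. The largest $m$ with $(m+1)N\le K$ satisfies $K<2mN$. Since $8\ln2<6$, Eq. (5) follows. ∎

### 3. Proof of Theorem 3

We work with ideal angles. The protocol is a finite tree that keeps the field in $\mathcal H_{N+1}$, so by Lemma 1 real transit times reproduce its fidelity to within $\epsilon/2$.

Let $S$ be the set of $l\in[1,N]$ for which $l$ and $l+1$ are both squarefree, and put $\ell=\ln(N+2)$. One attempt has three parts: a reset with $N+1$ atoms, the deterministic preparation of a state supported on $S\cup\{0\}$, and a CM sequence that spreads this state into $\psi$. At the first wrong outcome in the last part, we start a new attempt.

We show that an attempt uses $O(N\ell^4)$ atoms and succeeds with probability at least $\frac12$. Then $\lceil\log_2(2/\epsilon)\rceil$ attempts suffice.

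*Preparing a unit vector $\xi$ supported on $S\cup\{0\}$.* Excited atoms with $\theta=\pi/(2\sqrt n)$, $n=1,\dots,N$, turn the vacuum into $|N\rangle$. Write $\xi_n=|\xi_n|e^{i\omega_n}$ and $r_n^2=\sum_{l\le n}|\xi_l|^2$. For $n=N,\dots,1$, suppose that the field is, up to a global phase,

$$\sum_{l>n}\pm\xi_l|l\rangle\pm r_ne^{i\omega_n}|n\rangle ,$$

with known signs. Send an atom in $|g\rangle$, tuned to link $n$ with $r_n\cos\vartheta=|\xi_n|$ and $\vartheta\in[0,\pi/2]$. The occupied levels $l>n$ are squarefree, so $l\not\sim n$ and they are unaffected.

Measure the atom in the basis $(|g\rangle\pm e^{i\varphi}|e\rangle)/\sqrt2$, where $-ie^{i(\omega_n-\varphi)}=e^{i\omega_{n-1}}$. Either outcome gives the same form with $n-1$ in place of $n$. At the end, one atom in $|g\rangle$ with each $\phi_q\in\{0,\pi\}$ corrects all signs relative to that of the vacuum.

*Spreading.* For $n\notin S$, choose $n'\in\{n-1,n+1\}$ not divisible by 4. Take an atom with $\phi_q=\pi$ for the class of $n'$ and $\phi_q=0$ otherwise. Prepare it in $|g\rangle$ if $n'=n-1$, and in $|e\rangle$ if $n'=n+1$. With certainty it applies a diagonal matrix $Z$ of signs.

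The two levels of link $n$ receive opposite signs. For a lower link $l\sim n$, this can happen only if $l$ or $l-1$ belongs to

$$E=\{j\ge1:\ j\sim k\text{ and }j+1\sim k+1\text{ for some }j<k\le N\}.$$

Tune $M_\varphi$ to link $n$ with angle $\Theta/m_n$, and form the sequence of $4m_n$ atoms

$$A_n=(M_\varphi ZM_{\varphi+\pi}Z)^{m_n}.$$

On each link $l\sim n$, it is $\cos^{2m_n}(\vartheta_l/2)$ times a unitary. This unitary is $e^{-i\Theta X^\varphi_n}$ for $l=n$. It is the identity for every lower link $l\notin E\cup(E+1)$. For $n\in S$ put $A_n=1$.

Starting from $\chi^{(N)}=\psi$, define $\chi^{(n-1)}=A_n^{-1}\chi^{(n)}$, using Eq. (A2) to empty level $n$ whenever $n\notin S$. Then $\chi^{(n)}$ is supported on $[0,n]\cup S$, and the inverse is taken on that subspace. Indeed, for $s\in S$ with $s>n$, neither $s$ nor $s+1$ is in the class of $n$, so $A_n$ fixes $|s\rangle$.

We call squared amplitudes *weights*. The total weight never decreases along the recursion; let its final value be $R=\|\chi^{(0)}\|^2$. The sequence $A_N\cdots A_1$ turns $\chi^{(0)}/\sqrt R$ into $\psi$ with probability $1/R$.

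By Eq. (A3), $\cos^{-4m_n}(\vartheta_l/2)\le4^{l/(nm_n)}\le1+3l/(nm_n)$ for $l\le n$. Therefore

$$R\le1+3\sum_{n\notin S}\frac{w_n}{m_n},\qquad w_n=\sum_{l\sim n,\ l\le n}\frac ln\Big(|\chi^{(n)}_{l-1}|^2+|\chi_l^{(n)}|^2\Big).\tag{A4}$$

We prove below that, for any choice of the $m_n$,

$$\sum_{n\notin S}\sqrt{w_n}\le C_0\,\ell^2\sqrt{RN},\tag{A5}$$

with $C_0$ absolute. Since $w_n$ is known before $m_n$ is chosen, we may set $m_n=\max(1,\lceil\Lambda\sqrt{w_n}\,\rceil)$ with $\Lambda=6C_0\ell^2\sqrt N$. Equations (A4) and (A5) give $R\le1+\sqrt R/2$, hence $R<2$. They also give $\sum_n m_n=O(N\ell^4)$, as required.

The proof of Eq. (A5) needs two arithmetic facts.

*Gaps of $S$.* We adapt an argument of Erdős [22]. Cut $[1,N]$ into blocks, each starting at some $s\in S$ and containing no other element of $S$. Let $B_s$ be the length of a block and $h=B_s-1$.

For each of its $h$ other members $j$, the square of some prime $p$ divides $j$ or $j+1$. Primes $p\le y$ account for at most $\sum_{p\le y}2(h/p^2+1)\le0.91h+2y$ of these members.

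Taking $y=\sqrt{s+h+1}$ covers all relevant primes and gives $0.09h\le2\sqrt{s+h+1}$. The blocks that reach $4s$ therefore have bounded total length.

Taking $y=h/100$ shows that at least $0.07h$ members involve a prime above $h/100$. Only $O(N/h_0)$ integers in $[1,N]$ involve a prime above $h_0/100$. The blocks with $h_0\le h<2h_0$ thus have total length $O(N/h_0)$. Summing over dyadic $h_0$,

$$\sum_sB_s^2=O(N\ell).\tag{A6}$$

*Size of $E$.* Let $j\in E$ have partner $k$, and write

$$j=qt^2,\quad j+1=q'u^2,\quad k=qt'^2,\quad k+1=q'u'^2 .$$

The integer $\Delta=qq'>1$ is squarefree. Put $\alpha(j)=\sqrt j+\sqrt{j+1}$. Both $\alpha(j)^2$ and

$$\alpha(k)/\alpha(j)=(q'uu'-qtt')+(t'u-tu')\sqrt\Delta$$

are units of norm 1 in $\mathbb Z[\sqrt\Delta]$ that exceed 1. By the theory of Pell's equation, all such units are powers of a least one, $u_\Delta=x+\sqrt{x^2-1}$. The integer $x\ge2$ determines $\Delta$.

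For fixed $\Delta$, the values $\alpha(j)$ are thus at most $\alpha(N)/x$, and they lie on a geometric progression of ratio $\sqrt{u_\Delta}>1.9$. Their sum is $O(\sqrt N/x)$. Summing over $x\le\alpha(N)$,

$$\sum_{j\in E}\sqrt j=O(\ell\sqrt N).\tag{A7}$$

*Proof of Eq. (A5).* Split the terms of $w_n$ into three groups and use subadditivity of the square root.

(i) The term $l=n$. Link $n$ lies inside one block, starting at $s$. While the recursion passes through this block, weight can leave it only by link $s$. That requires $n\sim s$, and so $n\ge4s$. In a block that does not reach $4s$, the weight therefore never decreases and ends up on level $s$. The term is then at most $|\chi_s^{(0)}|^2$. By Cauchy-Schwarz and Eq. (A6), this group contributes at most

$$\sum_sB_s|\chi^{(0)}_s|+O(\sqrt R)=O(\sqrt{RN\ell}).$$

(ii) Terms with $l<n$ and $l\in E+\{-1,0,1,2\}$. Bound the weight of the link by $R$. For $l=qk^2$, the sum of $\sqrt{l/n}$ over the higher members $n\le N$ of its class is at most $k\ell\le\ell\sqrt l$. By Eq. (A7), this group contributes $O(\ell^2\sqrt{RN})$.

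(iii) The remaining terms. They involve only levels $j\notin E+\{-1,0,1\}$. At every stage $n\ge j+2$, such a level is merely rescaled by a factor of at least 1. Let $b_j$ be its weight after these stages.

The increments of these weights are disjoint parts of the total increment $R-1$, all of whose parts are nonnegative. Hence $\sum_jb_j\le R$. Let $W_q$ be the sum of $b_{l-1}+b_l$ over the links of class $q$ that occur in this group, so that $\sum_qW_q\le2R$. Class $q$ has at most $\sqrt{N/q}$ stages, so the group contributes at most

$$\sum_{q\le N}\sqrt{N/q}\,\sqrt{W_q}=O(\sqrt{RN\ell}).$$

This proves Eq. (A5) and the theorem. ∎

### 4. Proof of Theorem 4

Write $a=x+iy$ with $x$ and $y$ Hermitian, so that $H=x\sigma_x-y\sigma_y$. Let $|\pm\rangle$ be the eigenstates of $\sigma_x$, and put $\|\xi\|_r=\|(\hat n+1)^{r/2}\xi\|$. All operators that we concatenate are contractions. Their errors therefore add, and each error may be evaluated on the ideal trajectory.

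*Displacements.* By Taylor's formula,

$$\big\|\big(\langle+|U(\theta')|+\rangle-e^{-i\theta'x}\big)\xi\big\|\le C\theta'^2\|\xi\|_2 .$$

Thus $r$ atoms with $\theta'=\beta/r$ realize $e^{-i\beta x}$, on vectors of norm at most 1, with error at most

$$C\beta^2(\|\xi\|_2+\beta^2)/r.\tag{A8}$$

Phase conjugation gives every displacement $\mathcal D(\alpha)$. We treat displacements as exact for the moment.

*A cubic Hamiltonian.* For small $\theta$ of either sign, define

$$G(\theta)=-\mathcal D(\pi/\theta)^\dagger\,\langle+|U(\theta)|+\rangle\,\mathcal D(\pi/\theta)=-\langle+|e^{-i\pi\sigma_x-i\theta H}|+\rangle .$$

In the interaction picture of $\pi\sigma_x$, the perturbation for $0\le t\le1$ is

$$\theta\big[x\sigma_x+y\big(\zeta e^{2\pi it}|+\rangle\langle-|+\text{h.c.}\big)\big],\qquad|\zeta|=1.$$

The Dyson series through third order needs the integrals of $e^{2\pi it}$ over $[0,1]$ against $1-t$, $\frac12(1-t)^2$ and $t(1-t)$. These equal $\frac i{2\pi}$, $\frac i{4\pi}+\frac1{4\pi^2}$ and $-\frac1{2\pi^2}$. They multiply $y^2$, $xy^2+y^2x$ and $-yxy$, respectively. Using $xy^2+y^2x=2yxy$, we obtain

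$$G=1-i\theta x-\theta^2\Big(\frac{x^2}2+\frac{iy^2}{2\pi}\Big)+i\theta^3\Big[\frac{x^3}6+\Big(\frac i{2\pi}+\frac1{\pi^2}\Big)yxy\Big]+O(\theta^4).$$

Here the remainder after the terms of order below $r\le4$ is bounded on $\xi$ by $C|\theta|^r\|\xi\|_r$. This holds because the Dyson remainder is an integral of a unitary times $r$ factors linear in $a$ and $a^\dagger$. The same bounds hold for $G^\dagger$ and $e^{i\theta x/2}$. They pass to products of a fixed number of such factors, by expanding from right to left.

It follows that

$$W(\theta)=e^{i\theta x/2}G(\theta)e^{i\theta x/2}=1-\frac{i\theta^2}{2\pi}y^2+\frac{i\theta^3}{\pi^2}yxy+O(\theta^4),$$

$$W(\theta)W(-\theta)^\dagger=1+\frac{2i\theta^3}{\pi^2}yxy+O(\theta^4).\tag{A9}$$

The nonlinearity is of third order, while any departure from unitarity is of fourth order.

Now $8yxy=\hat na^\dagger+a\hat n-a^3-a^{\dagger3}$. Multiply the two conjugates of Eq. (A9) by $e^{i(\varphi\pm\pi/6)\hat n}$. The terms $a^3$ and $a^{\dagger3}$ cancel, leaving

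$$1+is(e^{i\varphi}\hat na^\dagger+\text{h.c.})+O(\theta^4),\qquad s=\frac{\sqrt3\,\theta^3}{4\pi^2}.$$

For an integer $D\le\theta^{-2}$, append the displacement $\exp[-isD(e^{i\varphi}a^\dagger+\text{h.c.})]$. On $\mathcal H_{D-1}$, the result equals $e^{-isL_\varphi}$ up to $O(\theta^4D^2+\theta^6D^3)=O(\theta^4D^2)$, where

$$L_\varphi=e^{i\varphi}(D-\hat n)a^\dagger+\text{h.c.}$$

This is the blockade drive of Ref. [16], obtained here without a Kerr medium. It preserves $\mathcal H_{D-1}$, where it equals $\sum_{n=1}^{D-1}g_nX_n^\varphi$ with $g_n=(D-n)\sqrt n$.

The step contains a bounded number of displacements, each of size $O(1/\theta)$. Each atom between them at most doubles $\|\xi\|_2$. Hence $\|\xi\|_2=O(\theta^{-2})$ throughout, and by Eq. (A8), $\lceil\theta^{-8}\rceil$ atoms per displacement add an error $O(\theta^4)$.

Repeating the step $t/s$ times realizes $e^{-itL_\varphi}$ with error $O(t\theta D^2)$, using $O(t\theta^{-11})$ atoms. For small $\theta$, no atom has an interaction parameter above $\theta$.

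*Unitaries.* On $\mathcal H_{D-1}$ we have $[L_0,L_{\pi/2}]=2iQ$, where $Q$ is diagonal with entries $Q_n=g_{n+1}^2-g_n^2$. Thus $Q_n-Q_{n-1}=6n-4D$. Since $L_{\varphi+\pi}=-L_\varphi$, the identity

$$e^{-iuL_0}e^{-iuL_{\pi/2}}e^{iuL_0}e^{iuL_{\pi/2}}=e^{-2iu^2Q}+O(u^3D^{9/2})$$

and its inverse supply $e^{\pm itQ}$.

Put $t_j=\pi j/(3D)$ and $\varphi_j=\varphi-(6k-4D)t_j$. Summing roots of unity gives

$$\frac1D\sum_{j=0}^{D-1}e^{it_jQ}L_{\varphi_j}e^{-it_jQ}=g_kX_k^\varphi .$$

As $g_k\ge1$, Trotter's formula now supplies any rotation $e^{-i\beta X_k^\varphi}$ with $|\beta|\le\pi$. By Givens elimination, $O(D^2)$ such rotations give any unitary on $\mathcal H_{D-1}$, up to a phase that can be absorbed in a detected state.

We have nested a fixed number of approximations, each with polynomial overhead. Every unitary is therefore realized to accuracy $\delta$ by a CM sequence of $\mathrm{poly}(D,1/\delta,1/\theta_0)$ atoms. The prescribed outcomes have probability at least $(1-\delta)^2$. Leaving the atoms unread thus gives the same unitary to within $O(\delta)$ in diamond norm.

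*Erasing a qubit.* Label low Fock states as $|j,b\rangle$, with $1\le j\le D_0$ and a flag $b\in\{0,1\}$. Take $J=\lceil2\pi/\theta_0\rceil$ and $\theta=2\pi/J$. An atom in $|g\rangle$ leaves the levels $n_j=(Jj)^2$ unchanged. It lowers $n_j+1$ to $n_j$ with amplitude $-is_j$, where

$$s_j=\sin\big(2\pi\sqrt{j^2+J^{-2}}\big)\ge1/(jJ^2).$$

Put $\sqrt\kappa=1/(D_0J^2)$ and $u_j=\sqrt\kappa/s_j\le1$. Encode by a unitary,

$$|j,0\rangle\mapsto|n_j\rangle,\qquad|j,1\rangle\mapsto u_j|n_j+1\rangle+\sqrt{1-u_j^2}\,|n_{D_0+j}\rangle ,$$

and send the atom.

Outcome $e$ maps the encoded $|j,1\rangle$ to $-i\sqrt\kappa\,|n_j\rangle$. Outcome $g$ maps it to $\sqrt{1-\kappa}\,|o_j\rangle$, where the vectors $|o_j\rangle$ and $|n_j\rangle$ together are orthonormal. Decode by a single unitary with $|n_j\rangle\mapsto|j,0\rangle$ and $|o_j\rangle\mapsto|j,1\rangle$.

The net effect is amplitude damping of the flag with probability $\kappa$, with $j$ untouched. Only polynomially high levels are used. After $O(\kappa^{-1}\ln(1/\delta))$ rounds, to accuracy $\delta$, the flag is reset if the atoms are unread, and is projected onto $0$ if they are detected in $|g\rangle$.

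*Conclusion.* For (a), extend the isometry

$$\xi\mapsto T\xi\otimes|0\rangle+\sqrt{1-T^\dagger T}\,\xi\otimes|1\rangle$$

to a unitary, apply it, and project the flag onto $0$. For (b), apply a Stinespring unitary whose environment consists of $\lceil2\log_2(N+1)\rceil$ flags, and reset each flag in turn. In both cases, identify $\mathcal H_N$ with the sector in which all flags are $0$. All dimensions and repetition counts are polynomial, so an inverse-polynomial $\delta$ gives total error $\epsilon$. ∎
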